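\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bbx}{$(G_{1,1},X)$}
\newcommand{\fftp}{falsification by fellow traveler property}

\begin{document}

\title[Geodesics in the Brady--Bridson group]
{Unique geodesics and patterns in the Brady--Bridson group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Elder's theorem that a certain double HNN
extension of $\Z^2$ has no geodesic automatic structure on its given
generators. The proof shows that no regular language of geodesics
surjects to the group. We also give shorter proofs of his theorems on
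patterns and almost convexity.
\end{abstract}

\maketitle

\section{Introduction}
This article concerns geodesics in the group
$$G_{1,1}=\langle a,b,c,d,s,t \mid c=ab=ba,\ d=ab^{-1},\
s^{-1}as=c,\ t^{-1}at=d\rangle,$$
studied by Gersten \cite{Gersten} and by Brady and Bridson \cite{BB}.
Let $X$ consist of these six generators and their inverses. Elder
\cite{Patterns} proved that \bbx\ has no geodesic automatic structure,
and that its set of geodesics is not regular. His method is to record
the distances from the identity along a strip of the Cayley graph as a
{\em pattern}, to work out the {\em moves} that take the pattern on one
strip to the pattern on the next, and to follow geodesics through a long
succession of moves.

We prove both results without patterns or moves. A weight function shows
that certain words are the only geodesics for their elements (Lemma
\ref{unique}), and one identity in the group does the rest (Theorems
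\ref{nofellow} and \ref{noreg}). The only result quoted is Britton's
Lemma, with its usual consequence for stable letters. The argument rules
out every regular language of geodesics that surjects to the group, a
possibility that was left open in \cite[Section 8]{Patterns}.

We then turn to the other two theorems of \cite{Patterns}. We
characterize the patterns of \bbx\ by supporting the length function from
below with monotone functions (Theorem \ref{patterns}), which replaces
the analysis of successions of moves. Finally we prove the general almost
convexity theorem (Theorem \ref{ac}). Here we keep Elder's main idea, but
reduce his cases to a single statement about two points in one plane.
Elder remarks that his results also hold for a group of Wise; we do not
treat that example.

The words in Section \ref{geod}, whose exponents double from one strip to
the next, are variants of those in \cite{Patterns}. What we add is the
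way of certifying them, which applies the familiar idea of a dual
solution to a linear program. Other groups with no surjective regular
language of geodesics appear in \cite{NSnormal,CET}, and we follow
\cite{CET} in pumping a word that such a language is forced to contain.
It is reported in \cite{Loop} that Bridson and Reeves have shown that
$G_{1,1}$ is not automatic. That would imply Corollary \ref{noauto}; we
have not seen their proof and make no use of their result.

\section{Preliminaries: Automatic groups}
Let $G$ be a group with a finite inverse closed generating set $X$. We
give the Cayley graph its path metric $\dist$, write $|g|=\dist(1,g)$,
and let $B(N)$ be the closed ball of radius $N$ about $1$. A word $w$ is
also a unit speed path $w(\tau)$, which remains at its endpoint once it
arrives there. We call $w$ a {\em unique geodesic} if every other word
for the same element is longer. Paths $w,w'$ {\em $k$-fellow travel} if
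$\dist(w(\tau),w'(\tau))\le k$ for all $\tau\ge0$.

\begin{defn}[Geodesic automatic structure]
A {\em geodesic automatic structure} for $(G,X)$ is a regular language of
geodesic words, surjecting to $G$, for which there is a constant $k$ such
that any two of its words ending at most $1$ apart $k$-fellow travel.
\end{defn}

\noindent See \cite{Epstein} for background.

\section{Preliminaries: HNN extensions}
Let $A$ be a group with a finite inverse closed generating set $Z$, and
let $\phi_i:U_i\to V_i$ be finitely many isomorphisms between subgroups
of $A$. The {\em multiple HNN extension} $G$ is obtained by adjoining
{\em stable letters} $s_i^{\pm1}$ with $s_i^{-1}us_i=\phi_i(u)$ for $u\in
U_i$. Its generating set $X$ consists of the stable letters and the {\em
base letters} $Z$. A {\em pinch} is a subword $s_i^{-1}us_i$ or
$s_ivs_i^{-1}$, where $u$, $v$ are words in base letters representing
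elements of $U_i$, $V_i$ respectively.

\begin{thm}[Britton's Lemma {\cite[Section IV.2]{LS}}]
The group $A$ embeds in $G$, and a word for $1$ that contains a stable
letter contains a pinch. Hence two words without pinches that represent
the same element have the same sequence of stable letters.
\end{thm}

\begin{defn}[Strip equidistant, geodesic subgroups]\label{equi}
Fix finitely many words $u_{ij}$ over $Z$ generating $U_i$, and words
$v_{ij}$ representing $\phi_i(u_{ij})$. These and their inverses are the
{\em subgroup generators}. The presentation is {\em strip equidistant} if
$u_{ij}$ and $v_{ij}$ always have equal length. The associated subgroups
$U_i,V_i$ are {\em geodesic} if each element of such a subgroup is
represented by a geodesic of $(A,Z)$ that is a concatenation of the
generators of that subgroup.
\end{defn}

We assume both conditions from now on. They imply that neither $\phi_i$
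nor $\phi_i^{-1}$ increases length in $(A,Z)$, so both preserve it. In
particular a pinch can be shortened, and geodesics contain no pinches.

\begin{eg}
For \bbx\ we have $A=\Z^2$ with $a=(1,0)$, $b=(0,1)$, $c=(1,1)$ and
$d=(1,-1)$. Length in $A$ is the norm $\|(x,y)\|=\max(|x|,|y|)$. Powers
of $a$, $c$ and $d$ are geodesic, so both conditions hold.
\end{eg}

The rest of this section is needed only in Sections \ref{pat} and
\ref{conv}. A {\em plane} $P$ is a coset of $A$ together with its
$Z$-edges, and $\dist_P$ is its own path metric. A {\em strip} is the set
of $s_i$-edges from a coset $gU_i$ to $gs_iV_i$, and these two cosets are
its {\em sides}. Planes and strips are the vertices and edges of the
Bass--Serre tree, in which a word without pinches does not backtrack. So
a geodesic from $1$ to a point of the base plane $A$ stays in $A$. For
any other plane $P$, all geodesics from $1$ to $P$ arrive through the
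same strip and then stay in $P$. We call the side $E\subseteq P$ of this
strip the {\em entrance} of $P$, and the stable letter $r$ read on
arrival its {\em entry letter}. The following observation underlies
\cite[Section 4]{Patterns}.

\begin{lem}\label{entry}
For $g\in P$ and $m\in E$ we have
$$|g|=\min_{p\in E}\bigl(|p|+\dist_P(p,g)\bigr),\qquad |mr^{-1}|=|m|-1.$$
\end{lem}

\begin{proof}
A geodesic for $g$ ends in $ru$, where $r$ arrives in $E$ and $u$ is a
word in base letters. This gives the first formula. If $g=m$ then $u$
lies in the associated subgroup, so $ru$ can be replaced by a word $u'r$
of the same length. This gives the second.
\end{proof}

\section{Geodesic automatic structures}\label{geod}
In this section and the next the group is \bbx. The {\em height} of a
word is its exponent sum in $s$.

\begin{lem}\label{unique}
Let $x\in\{d,b^{-1},c^{-1}\}$, and let $v$ be a freely reduced word in
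the three letters $d,s,s^{-1}$ whose nonempty prefixes all have positive
height. Then $w=xv$ is a unique geodesic.
\end{lem}

\begin{proof}
For $h\in\Z$ let $\lambda_h:\Z^2\to\R$ be the homomorphism with
$$\lambda_h(a)=1-2^{-h},\quad \lambda_h(b)=-2^{-h},\quad
\lambda_h(c)=1-2^{1-h},\quad \lambda_h(d)=1.$$
In a word without $t^{\pm1}$, give each base letter $y$ the {\em weight}
$\lambda_h(y)$, where $h$ is the height of the prefix before it. Since
$\lambda_h(a)=\lambda_{h+1}(c)$, the total weight is preserved by the
relations of the subgroup $\langle \Z^2,s\mid as=sc\rangle$, so it
depends only on the element represented. At heights $h\ge0$ each base
letter has weight at most $1$, and at heights $h\ge1$ only $d$ has weight
$1$. Every base letter of $w$ has weight $1$.

The subgroup $\langle d\rangle$ meets $\langle a\rangle$ and $\langle
c\rangle$ trivially, so $w$ has no pinch. A geodesic $w'$ for the same
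element therefore has the same sequence of stable letters. It has the
same total weight as $w$ and at most as many base letters, so each of its
base letters has weight $1$. Thus $d$ is the only base letter of $w'$
after the first stable letter.

Suppose $w$ and $w'$ end in $rd^i$ and $rd^j$, with $r=s^{\pm1}$. The
only possible pinch in $w'w^{-1}$ is $rd^{j}d^{-i}r^{-1}$, so $i=j$.
Cancel $rd^i$ from both words and repeat. We are left with $x$ and a
geodesic for $x$, which must be $x$ itself. Hence $w'=w$.
\end{proof}

For $n\ge0$ define two words of length $n+2^n-1$ by
$$\alpha_n=(ds)(d^2s)\cdots(d^{2^{n-1}}s),\qquad
\beta_n=(s^{-1}d^{2^{n-1}})\cdots(s^{-1}d^2)(s^{-1}d).$$
Since $cd=a^2$, we have $c^id^is=sc^{2i}$ and
$s^{-1}d^ic^i=c^{2i}s^{-1}$. So $c\,\alpha_n=s^nc^{2^n}$ and
$\beta_n\,c=c^{2^n}s^{-n}$ in the group, and therefore
\begin{equation}\label{identity}
c^{-1}s^m\,d\,\beta_n=\alpha_m\,c^{2^n-2^m}\,d\,s^{-n}c^{-1}
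\qquad(0\le m\le n).
\end{equation}
Both sides have $m+n+2^n+1$ letters. The next two theorems come from
multiplying this identity on the left and on the right.

\begin{thm}\label{nofellow}
For each $k$ there are two unique geodesics in \bbx\ that end distance
$1$ apart and do not $k$-fellow travel.
\end{thm}

\begin{proof}
Take $m=n\ge k$ and multiply \eqref{identity} on the left by $ds$. As
$dsc^{-1}=b^{-1}s$, we obtain $w=w'c^{-1}$ in the group, where
$$w=b^{-1}s^{n+1}\,d\,\beta_n,\qquad w'=ds\,\alpha_n\,d\,s^{-n}.$$
Both are unique geodesics by Lemma \ref{unique}. The homomorphism
$G_{1,1}\to\Z$ that sends $s$ to $1$, each of $a,c,d$ to $-1$, and $b,t$
to $0$ does not increase distances. It takes the value $n+1$ at the
vertex $b^{-1}s^{n+1}$ of $w$. It is at most $0$ along $w'$, because each
$s$ in $w'$ directly follows a $d$. So this vertex is at least $n+1$ from
every point of $w'$.
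\end{proof}

\begin{cor}\label{noauto}
The pair \bbx\ admits no geodesic automatic structure.
\end{cor}

\begin{proof}
A language of geodesics that surjects to the group contains every unique
geodesic. Now apply Theorem \ref{nofellow}.
\end{proof}

\begin{thm}\label{noreg}
No regular language of geodesics over $X$ surjects to $G_{1,1}$. In
particular the language of all geodesics is not regular.
\end{thm}

\begin{proof}
Suppose such a language is accepted by an automaton with $n$ states, and
put
$$w_m=c^{-1}s^m\,d\,\beta_n\,s^{-1}d.$$
By Lemma \ref{unique}, $w_{n+2}$ is a unique geodesic, so it is accepted.
Deleting the loops that the automaton makes while reading $s^{n+2}$, we
find that $w_m$ is accepted for some $m\le n$. By \eqref{identity}, $w_m$
equals a word of the same length ending in $c^{-1}s^{-1}d$. But
$c^{-1}s^{-1}d=s^{-1}b^{-1}$, so $w_m$ is not geodesic, a contradiction.
\end{proof}

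\section{Characterizing patterns}\label{pat}
The sides of the strips of \bbx\ are the cosets $g\langle e\rangle$ with
$e\in\{a,c,d\}$, which we call {\em lines}. The {\em profile} of a line
is the function $f(j)=|ge^j|$, and the {\em steps} of a function
$f:\Z\to\Z$ are the numbers $f(j+1)-f(j)$. The patterns of
\cite{Patterns} describe the sequences of steps of profiles. In the
notation used there, the next theorem says that every pattern has the
form $(-1)(0,-1)(0)(1,0)(1)$.

\begin{thm}[Patterns Theorem]\label{patterns}
Among the steps of a profile, no $1$ comes before a $-1$. All steps far
enough to the left are $-1$, and all steps far enough to the right are
$1$.
\end{thm}

We will show that a profile is a pointwise maximum of monotone functions.
To carry this from one plane to the next we impose the balance condition
of Morse and Hedlund \cite{MH}, but only at powers of two.

\begin{defn}[Staircase]
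A function $h:\Z\to\Z$ is {\em balanced} if, for each
$q\in\{1,2,4,\ldots\}$, any two of the increments $h(j+q)-h(j)$ differ by
at most $1$. A {\em staircase} is a balanced function with steps in
$\{-1,0,1\}$. A function $f$ is {\em supported} if for each $j$ there is
a staircase $h\le f$ with $h(j)=f(j)$.
\end{defn}

Taking $q=1$ shows that staircases are monotone. Balance is preserved by
negation, by adding an integer affine function, and by shifting or
reversing the variable. Moreover, if $\eta$ is a staircase then
\begin{equation}\label{rescale}
j\mapsto\eta\bigl(\lfloor(\mu j+\nu)/2\rfloor\bigr)
\text{ is balanced for }\mu\in\{0,1,2,4\},\ \nu\in\Z.
\end{equation}
Indeed, its increments over $q$ are increments of $\eta$ over $\mu q/2$,
unless $\mu=q=1$. In that case each is zero or a step of $\eta$, so they
all lie in $\{0,1\}$ or all lie in $\{-1,0\}$.

\begin{lem}\label{support}
Every profile is supported.
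\end{lem}

\begin{proof}
We use induction on the distance in the tree from the base plane to the
plane $P$ containing the line. For $e\in\{a,c,d\}$ and a function $h$
with steps in $\{-1,0,1\}$, put
$$\hat h(z)=\min_{i\in\Z}\bigl(h(i)+\|z-ie\|\bigr)\qquad(z\in\Z^2).$$
We can identify $P$ with $\Z^2$ so that distance from the identity is
given on $P$ by $\hat f$, for some $e$ and some supported $f$. For the
base plane take $e=a$ and $f(i)=|i|$. Otherwise take $\Z e$ to be the
entrance and $f$ its profile, and use Lemma \ref{entry} and the inductive
hypothesis.

The integers $i$ that minimize $\|z-ie\|$ form a finite interval $I(z)$,
and $\|z-ie\|$ grows by exactly $1$ with each step away from it. This is
clear for $e=a$. For $e=c$ it follows from
$$\|(x,y)-ic\|=\tfrac12|x-y|+\bigl|i-\tfrac12(x+y)\bigr|,$$
and $e=d$ is symmetric. Hence $\hat h(z)=\min_i\|z-ie\|+\min_{I(z)}h$.

Fix a point $z_0$ on the given line. There is a staircase $h\le f$ with
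the same minimum as $f$ on $I(z_0)$. If that minimum is the global
minimum of $f$, take $h$ constant. If not, let $i$ be a global minimizer
of $f$, let $j$ be the end of $I(z_0)$ nearest to $i$, and take $h\le f$
with $h(j)=f(j)$. Then $h(i)\le f(i)<h(j)$, so by monotonicity $h\ge
f(j)$ on $I(z_0)$, as required. Thus $\hat h\le\hat f$, with equality at
$z_0$.

Using the symmetries $(x,y)\mapsto(x,-y)$ and $z\mapsto-z$, we may assume
that $e\in\{a,c\}$ and that $h$ is nondecreasing. Then $\eta(i)=i-h(i)$
is a staircase with steps in $\{0,1\}$. The minimum defining $\hat
h(x,y)$ is attained at the left end of $I(x,y)$, which is $x-|y|$ if
$e=a$ and $m=\lfloor(x+y)/2\rfloor$ if $e=c$. This gives
$$\hat h(x,y)=\begin{cases}
\max\{x-\eta(x-y),\ x-\eta(x+y)\}&\text{if }e=a,\\
\max\{x-\eta(m),\ y-\eta(m)\}&\text{if }e=c.
\end{cases}$$
By \eqref{rescale}, each of the four functions in braces is balanced
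along every line. A step in direction $a$, $c$ or $d$ increases $x$ by
$1$ and the argument of $\eta$ by $0$, $1$ or $2$, so it changes each of
the first three by at most $1$. It changes $(y,m)$ by $(0,0)$, $(0,1)$,
$(1,1)$ or $(-1,0)$, so the same holds for the fourth. Thus all four
restrict to staircases on our line. The one that attains the maximum at
$z_0$ lies below $\hat f$ and equals it at $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patterns}]
Let $f(j)=|ge^j|$, let $i<j<l$, and take a staircase $h\le f$ with
$h(j)=f(j)$. Since $h$ is monotone,
\begin{equation}\label{unimodal}
f(j)\le\max\{h(i),h(l)\}\le\max\{f(i),f(l)\}.
\end{equation}
So no step $1$ comes before a step $-1$. For $j\ge0$ the integers $f(\pm
j)-j$ are nonincreasing in $j$ and at least $-|g|$, so they are
eventually constant. This proves the second statement.
\end{proof}

\section{Almost convexity}\label{conv}
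We return to a general multiple HNN extension satisfying Definition
\ref{equi}.

\begin{defn}[Almost convex \cite{Cannon}]
The pair $(G,X)$ is {\em almost convex} if for some $C$ and all $N$, any
two vertices of $B(N)$ at distance at most $2$ are joined inside $B(N)$
by a path of length at most $C$.
\end{defn}

\begin{defn}[Falsification by fellow traveler property \cite{NS}]
The pair $(A,Z)$ has the {\em \fftp} with constant $k$, a positive
integer, if each non-geodesic edge path $k$-fellow travels a shorter one
with the same endpoints.
\end{defn}

\begin{defn}[Well behaved]\label{well}
The pair $(G,X)$ has {\em well behaved patterns} if any two points $p,q$
on one side of a strip are joined by a geodesic of their plane that is a
concatenation of generators of the corresponding subgroup, and whose {\em
crossing points} $m$, meaning the endpoints of these generators, satisfy
$|m|\le\max\{|p|,|q|\}$. We call such a geodesic {\em good}.
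\end{defn}

\noindent
The hypothesis in \cite{Patterns} is that each pattern has the form
$(-1,0)(0)(1,0)$, which gives this inequality at every crossing point
between $p$ and $q$. Definition \ref{well} also makes sense when the
associated subgroups are not cyclic.

\begin{thm}\label{ac}
Let $(G,X)$ be a strip equidistant multiple HNN extension of $(A,Z)$ with
geodesic associated subgroups and well behaved patterns. If $(A,Z)$ has
the \fftp, then $(G,X)$ is almost convex.
\end{thm}

\noindent
{\em Remark:} Abelian groups have the \fftp\ for every finite generating
set \cite{NS}. So by \eqref{unimodal} the theorem applies to \bbx. The
device in Step 1 below, of moving one end of a path along a strip before
shortening it, comes from Case 3b of the proof in \cite{Patterns}.

\medskip
We first record two standard facts about the base group.

\begin{lem}\label{base}
Let $(A,Z)$ have the \fftp\ with constant $k$, and let $R,D\ge0$ be
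integers. The following hold in its Cayley graph.
\begin{enumerate}
\item[(i)] A path of length at most $R+D$, whose endpoints are at most
$R$ apart, $Dk$-fellow travels a path of length at most $R$ that has the
same endpoints and is no longer than the first.
\item[(ii)] Two vertices at distance at most $D$ in a ball of radius $R$
about a vertex are joined in that ball by a path of length at most
$(3k+1)D$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), shorten the path at most $D$ times. For (ii), let $p$ be the
center and $x,y$ the two vertices. Let $\gamma$ go by geodesics from $p$
to $x$ to $y$, and let $\sigma$ be the path given by (i), which lies in
the ball. Put $\tau=\max\{0,\dist(p,x)-Dk\}$. Go back along $\gamma$ from
$x$ to $\gamma(\tau)$, cross by a geodesic to $\sigma(\tau)$, and follow
$\sigma$ to $y$. These three parts have lengths at most $Dk$, $Dk$ and
$Dk+D$. The middle one lies in the ball, since either it is trivial or
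$\tau+Dk\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ac}]
Let $k$ be the constant for $(A,Z)$, and let $L\ge2$ be an integer
greater than the length of every subgroup generator. Fix $N$, and write
$g\sim g'$ if $g,g'$ are joined in $B(N)$ by a path whose length is
bounded in terms of $k$ and $L$.

\subsection*{Step 1}
{\em If $g,g'$ lie in a plane $P$, with $\dist_P(g,g')\le L$ and
$M=\max\{|g|,|g'|\}\le N$, then $g\sim g'$.}

This is clear if $M\le N-L$. We induct on $M$ from there; as the
induction has at most $L$ stages, the bound does not depend on $N$. For
the base plane use Lemma \ref{base}(ii). Otherwise let $p,q$ be the
points at which geodesics for $g,g'$ enter $P$, and assume $|p|\le|q|$.
Put $R=M-|p|$ and $R'=M-|q|$. The balls $B_p,B_q$ of $P$, with centers
$p,q$ and radii $R,R'$, lie in $B(M)$ and contain $g,g'$ respectively.

On a good geodesic from $q$ to $p$, let $q'$ be the first crossing point
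at distance at least $L$ from $q$, or $p$ if there is none. Since
$\dist_P(p,q)\le R+R'+L$,
$$\dist_P(p,q')\le R+R',\qquad \dist_P(q,q')\le2L,\qquad |q'|\le|q|.$$
By Lemma \ref{entry}, the crossing points from $q$ to $q'$ have neighbors
across the strip lying in $B(M-1)$. The inductive hypothesis applies to
consecutive neighbors, so $q\sim q'$.

Join $p,g,g',q,q'$ in this order by geodesics of $P$. This path has
length at most $R+R'+3L$, and reaches $g$ at a time in $[R-L,R]$. By
Lemma \ref{base}(i) it $3Lk$-fellow travels a path $\pi$ in $P$ from $p$
to $q'$ of length at most $R+R'$. Each point of $\pi$ is within $R$ of
$p$ or within $R'$ of $q'$, so $\pi$ lies in $B(M)$.

The vertex $z=\pi(R)$ lies in $B_p$, and $\dist_P(g,z)\le3Lk+L$. If at
least $2L$ edges of $\pi$ remain after $z$, let $z'=\pi(R+2L)$, which is
within $R'-2L$ of $q'$. If not, let $z'=q$, and recall that $q'\sim q$.
In either case $z\sim z'$, $z'\in B_q$ and $\dist_P(z,z')\le4L$. Lemma
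\ref{base}(ii), applied in $B_p$ and in $B_q$, now gives $g\sim z\sim
z'\sim g'$.

\subsection*{Step 2}
Take a path of length at most $2$ between distinct vertices $g,g'$ of
$B(N)$. It can leave $B(N)$ only along an edge whose ends both have
length $N$, or through a middle vertex $m$ with $|m|=N+1$. By Lemma
\ref{entry} an edge of the first kind lies in a plane, and Step 1
replaces it.

In the second case let $P$ be the plane of $m$. If $g,g'\in P$ then Step
1 applies again, so suppose $g'\notin P$. By Lemma \ref{entry}, $m$ lies
on the entrance of $P$ and $g'=mr^{-1}$, where $r$ is the entry letter.
As $g\ne g'$, we have $g\in P$. Let a geodesic for $g$ enter $P$ at $p$.
Then $p\ne m$ and $|p|+\dist_P(p,m)\le N+1$. So the last crossing point
$m'$ before $m$, on a good geodesic from $p$ to $m$, has $|m'|\le N$ and
$\dist_P(m',m)<L$. Step 1, used once on each side of the strip, gives
$g\sim m'\sim m'r^{-1}\sim g'$.
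\end{proof}

\end{document}
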